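\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{pro}{Proposition}[subsection]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lemma}[pro]{Lemma}
\newtheorem{corro}[pro]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[pro]{Definition}
\newtheorem{rk}[pro]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cst}{\mathrm{cst}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
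\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\title{A necessary and sufficient condition for mod $p$ Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pignon-Ywanne has shown that a smooth partially proper rigid analytic variety satisfies mod $p$ Poincar\'e duality as soon as it satisfies primitive comparison with compact support. We prove the converse, for every overconvergent sheaf. We also show that both properties are equivalent to a condition on $\F_p$-cohomology alone: the cohomology with compact support does not grow in a single, arbitrary, nontrivial extension of the algebraically closed base field. Over a spherically complete field, the criterion holds one degree at a time. We deduce a criterion for $\Z/p^n$-coefficients, and we determine which partially proper open subsets of a proper curve satisfy duality. The proofs rest on a structure theorem for torsion Frobenius modules over the tilt of the base field.
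\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $C$ be a complete algebraically closed extension of $\Q_p$, and let $X$ be a smooth partially proper rigid analytic variety of pure dimension $d$ over $C$. For an \'etale sheaf $\cL$ of $\F_p$-vector spaces on $X$ and an $\F_p$-vector space $W$, Berkovich's trace map gives duality morphisms
$$\delta^i_W : \Ext^{2d-i}_X(\cL, W(d)) \to \Hom_{\F_p}(H^i_c(X,\cL), W).$$
We say that $(X,\cL)$ satisfies \textbf{Poincar\'e duality} if they are bijective for all $i$ and $W$. This is the form that the duality theorem takes for torsion prime to $p$ \cite[Thm 7.3.1]{Ber}. For $W=\F_p$ we simply write
$$\delta^i : H^{2d-i}(X,\cL^\vee(d)) \to \Hom_{\F_p}(H^i_c(X,\cL),\F_p),$$
where $\cL^\vee$ is the derived dual of $\cL$.\footnote{The dual has to be derived when $\cL$ is not a local system, as the skyscraper sheaf at a classical point shows. We read \cite[Thm 1.1.1]{PY} in this way, following \cite[Section 2.4]{PY}.}

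For local systems, the $\delta^i$ are bijective when $X$ is proper, by Zavyalov \cite{Zav} and Mann \cite{Mann}, and when $X$ is Zariski open in a proper variety, by Li--Reinecke--Zavyalov \cite{LRZ}. They are not all bijective for the open unit disc. Pignon-Ywanne \cite{PY} isolated a general sufficient condition. One says that $(X,\cL)$ satisfies \textbf{primitive comparison with compact support} if the maps
$$\gamma^i : H^i_c(X,\cL)\otimes \cO_C/p \to H^i_c(X,\cL\otimes\cO^+_X/p)$$
are almost isomorphisms. By \cite[Thm 1.1.1]{PY}, this implies duality with $W=\F_p$ when $\cL$ is overconvergent, and by \cite[Thm 1.1.4]{PY} it holds for the period domains attached to basic isocrystals.

Another line of work restores duality by enlarging the category in which the dual is taken; see \cite{Mann} and, for $p$-adic coefficients, \cite{ALM}, \cite{CGN}, \cite{LNRZ}. Here we keep the cohomology groups themselves, and determine exactly when they satisfy duality. By an \emph{extension} of $C$ we always mean a complete algebraically closed one.

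\begin{thm}[cf. Section \ref{Sec_main}]\label{Main}
Let $X$ be as above, and let $\cL$ be an overconvergent \'etale sheaf of $\F_p$-vector spaces on $X$, or a bounded above complex with overconvergent cohomology sheaves. The following are equivalent.
\begin{enumerate}
\item $(X,\cL)$ satisfies primitive comparison with compact support.
\item All the maps $\gamma^i$ are almost surjective.
\item $(X,\cL)$ satisfies Poincar\'e duality.
\item For every extension $C'$ of $C$, all the maps $\delta^i$ of $(X_{C'},\cL_{C'})$ are bijective.
\item For one extension $C'\neq C$, or equivalently for all of them, all the maps $H^i_c(X,\cL)\to H^i_c(X_{C'},\cL_{C'})$ are bijective.
\item For every extension $C'$ of $C$, all the maps $H^k(X,\cL^\vee)\to H^k(X_{C'},(\cL_{C'})^\vee)$ are bijective.
\end{enumerate}
\end{thm}

The implication $(1)\Rightarrow(4)$ is the theorem of \cite{PY}, up to identifying the isomorphism given there with the trace pairing. Theorem \ref{Main} shows that its hypothesis is necessary, and replaces it by a condition in which $\cO^+/p$ does not appear. It is well known that mod $p$ cohomology may depend on the base field, and that it may violate duality; both are observed for the disc in \cite{LRZ}. The theorem says that these two defects always occur together. No finiteness is assumed on $X$, on $\cL$, or on the cohomology. As the maps $\delta^i_W$ are canonical, they are Galois-equivariant when $(X,\cL)$ is defined over a subfield.

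In practice, the case $W=\F_p$ over the field $C$ is already enough.

\begin{thm}[cf. Section \ref{Sec_scalar}]\label{Scalar}
Assume one of the following.
\begin{enumerate}[label=(\alph*)]
\item $C$ is spherically complete.
\item $C$ is the completed algebraic closure of a complete discretely valued field, or has a countable dense subset.
\item $(X,\cL)$ is the base change of a pair of the same kind over a complete algebraically closed subfield $C_0\neq C$.
\item $\cL$ is a Zariski-constructible sheaf, and each connected component of $X$ is a countable union of affinoids.
\end{enumerate}
Then the conditions of Theorem \ref{Main} hold if and only if all the maps $\delta^i$ of $(X,\cL)$ are bijective.
\end{thm}

This covers all pairs $(X,\cL)$ over $\mathbb{C}_p$, and all local systems on paracompact varieties over any $C$. We do not know whether Theorem \ref{Scalar} remains true when (a)--(d) all fail.

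Over a spherically complete field, we can locate the failure of duality in each degree.

\begin{thm}[cf. Section \ref{Sec_degree}]\label{Degree}
Let $C\subsetneq C'$ be spherically complete, and let $i\in\Z$. The following are equivalent.
\begin{enumerate}
\item $\delta^i$ is injective.
\item $H^{i+1}_c(X,\cL)\to H^{i+1}_c(X_{C'},\cL_{C'})$ is bijective.
\item $H^{2d-i}(X,\cL^\vee)\to H^{2d-i}(X_{C'},(\cL_{C'})^\vee)$ is bijective.
\end{enumerate}
These conditions hold if $\gamma^i$ is almost surjective, and they imply that $\delta^{i+1}$ is surjective.
\end{thm}

Condition (5) of Theorem \ref{Main} makes sense for other coefficients, and gives the following.

\begin{corro}[cf. Section \ref{Sec_pn}]\label{Modpn}
Let $\Lambda=\Z/p^n$, let $\cL$ be an overconvergent sheaf of $\Lambda$-modules on $X$, and let $C'\ne C$ be an extension. The duality morphism
$$\RHom_{X,\Lambda}(\cL,W(d)[2d])\to\RHom_\Lambda(R\Gamma_c(X,\cL),W)$$
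is an isomorphism for all $\Lambda$-modules $W$ if and only if $R\Gamma_c(X,\cL)\to R\Gamma_c(X_{C'},\cL_{C'})$ is an isomorphism.
\end{corro}

Finally, the necessity of primitive comparison has geometric consequences.

\begin{corro}[cf. Section \ref{Sec_geo}]\label{Geo}
\leavevmode
\begin{enumerate}
\item If $X$ is connected and $(X,\F_p)$ satisfies Poincar\'e duality, then every bounded analytic function on $X$ is constant.
\item Let $X$ be a partially proper open subset of a smooth proper variety $Y$ of pure dimension $d$, and assume that $Y\setminus X$ lies in an affinoid open subset of $Y$. This is automatic if $Y$ is a connected curve and $X\ne\emptyset$. Then $(X,\F_p)$ satisfies Poincar\'e duality if and only if all points of $Y\setminus X$ are classical.
\end{enumerate}
\end{corro}

The ``if'' part of (2) is essentially contained in \cite[Section 5.3]{PY}, where it is applied to Drinfeld's upper half plane.

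\subsection{The proof of the main result}

Let $V$ be the ring of integers of the tilt $C^\flat$, with maximal ideal $\m$, and let $E=C^\flat/\m$. We replace $\cO^+_X/p$ by the sheaf $\cE=\widehat\cO^\flat_X/\m\widehat\cO_X^{\flat+}$, on which Frobenius is an automorphism. The groups
$$N^i=H^i_c(X,\cL\otimes\cE)$$
are modules over the twisted Laurent polynomial ring $R=V[\varphi^{\pm1}]$. They belong to an abelian category $\cT$ of torsion almost $V$-modules with a Frobenius automorphism. Primitive comparison with compact support says exactly that each $N^i$ is a direct sum of copies of $E$.

The groups $H^*_c(X,\cL)$ are computed by the $\Ext^*_R(E,N^i)$. By Mann's duality theorem, the groups $H^*(X,\cL^\vee)$ are computed by the $\Ext^*_R(N^i,E)$. This second fact is a concrete form of the $\varphi$-module formalism of \cite{Mann}, which is also what drives \cite[Section 2.4]{PY}. We prove it in the form we need, since the compatibility with the usual trace is essential for a converse. The new ingredient is the following description of $\cT$.

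\begin{thm}[cf. \ref{Structure}]
Every nonzero object of $\cT$ contains either $E$ or an induced module $R\otimes_V M$, where $M$ is a nonzero quotient of $\m$.
\end{thm}

An induced module has nonzero $\varphi$-coinvariants, which grow with the base field and pair trivially with ordinary cohomology. The structure theorem also gives exactness properties of several functors on $\cT$, and these prevent the contribution of an induced module from being cancelled by the rest of the cohomology.

The guiding picture is Milne's duality for flat cohomology \cite{Mil}, in which \'etale and connected groups are paired in different degrees. The structure theorem uses Ore's factorization of additive polynomials \cite{Ore}; valued modules over twisted polynomial rings are studied from a model-theoretic viewpoint in \cite{Ona}. The effect of spherical completeness on the $p$-torsion cohomology of the open disc was observed in \cite[Appendix A]{CDN}.

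\subsection{Outline of the paper}

Section \ref{Sec2} is purely algebraic, and studies the category $\cT$. In Section \ref{Sec3}, we express comparison, duality and base change in terms of the modules $N^i$. The three theorems above are proved in Section \ref{Sec4}, and the two corollaries in Section \ref{Sec5}.

\subsection{Conventions and notations}\label{Conv}

Rigid analytic varieties are viewed as adic spaces, and cohomology is \'etale cohomology. Derived categories $\cD(-)$ are stable $\infty$-categories, with cohomological indexing. Unadorned tensor products are over $\F_p$. A sheaf is overconvergent if the specialization maps between its geometric stalks are bijective. Unless stated otherwise, $X$ and $\cL$ are as in Theorem \ref{Main}.

We use the following standard facts \cite[Section 2.7 and Chapter 5]{Hub}. The functors $H^i_c(X,-)$ commute with filtered colimits, and vanish on torsion sheaves for $i>2d$. If $g:U\to X$ is an \'etale morphism of partially proper varieties, then $g_!$ is an exact left adjoint of $g^*$, it commutes with base change, and $R\Gamma_c(U,-)=R\Gamma_c(X,g_!-)$. By the valuative criterion, $g_!$ preserves overconvergent sheaves.

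The trace $\tr_X:H^{2d}_c(X,\F_p(d))\to\F_p$ is that of \cite[Thm 7.2.1]{Ber} and \cite[Thm 1.2.1]{LRZ}. It is compatible with the counits $g_!g^*\to\id$ and with extension of $C$. It is surjective if $X\neq\emptyset$, and bijective for the projective space.

\section{Torsion Frobenius modules}\label{Sec2}

In this section, $F$ is a complete algebraically closed nonarchimedean field of characteristic $p$, with ring of integers $V$, maximal ideal $\m$ and residue field $k$. We let $R=V[\varphi^{\pm1}]$, with $\varphi a=a^p\varphi$ for $a\in V$. For a left $R$-module $N$, we denote by $N^\varphi$ and $N_\varphi$ the kernel and the cokernel of $1-\varphi$. We write $[N,f]$ for the complex $N\xrightarrow{f}N$, placed in degrees $0$ and $1$.

\subsection{Constant modules}

A $V$-module $M$ is called \emph{firm} if $\m\otimes_VM\to M$ is bijective. Firm modules are a model for almost modules. Since $\m$ is flat, they are stable under kernels, colimits and extensions, and $\m M'$ is firm for every submodule $M'$ of a firm module. Writing $\m$ as the union of its principal ideals, we see that a firm module satisfies $M=\m M$ and that
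\begin{equation}\label{firm}
\text{if $ax=0$ with $x\in M$ and $0\ne a\in\m$, then $bx=0$ for some $b\in V$ with $|b|>|a|$.}
\end{equation}

\begin{defi}
Let $\cT$ be the abelian category of $R$-modules that are firm and torsion over $V$. It contains $E=F/\m$, on which $\varphi$ is the $p$-th power map. An object is \textbf{constant} if it is isomorphic to $E_W=W\otimes E$ for some $\F_p$-vector space $W$.
\end{defi}

All $\Ext$ groups below are taken in the category of all $R$-modules. For $0\ne c\in\m$, there are isomorphisms
\begin{equation}\label{pres}
R/R(1-c^{p-1}\varphi)\cong F,\quad 1\mapsto c^{-1},\qquad\qquad R/R(\varphi-c^{p-1})\cong\m,\quad 1\mapsto c.
\end{equation}
Indeed, as $V$-modules, these quotients are the standard presentations of $\bigcup_{n\in\Z}c^{-p^n}V$ and of $\bigcup_{n\in\Z}c^{p^n}V$. As $R$ is a domain, \eqref{pres} gives free resolutions of length one.

\begin{lemma}\label{Linear}
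Let $N\in\cT$ and $0\neq c\in V$.
\begin{enumerate}
\item If $c\in\m$, then $\varphi-c^{p-1}$ is bijective on $N$.
\item Multiplication by $c$ is a quasi-isomorphism $[N,1-c^{p-1}\varphi]\to[N,1-\varphi]$.
\item There is an isomorphism $\RHom_R(E,N)\cong[N,1-\varphi]$, given on $H^0$ by $\lambda\mapsto\lambda(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a=c^{p-1}$. We have $(\varphi^{-1}a)^n=a^{1/p+\dots+1/p^n}\varphi^{-n}$. If $b\ne0$ kills $x\in N$, then $b^{1/p^n}$ kills $\varphi^{-n}x$, and it divides $a^{1/p}$ for large $n$. So $\varphi^{-1}a$ is locally nilpotent, and $\varphi-a=\varphi(1-\varphi^{-1}a)$ is bijective.

(2) We have $c(1-c^{p-1}\varphi)=(1-\varphi)c$, and we may assume $c\in\m$. It suffices to show that $c^{p-1}\varphi$ is locally nilpotent on the $c$-torsion $N[c]$, and that $\varphi$ is locally nilpotent on $N/cN$. If $cx=0$, choose $b$ as in \eqref{firm}. Then $(c^{p-1}\varphi)^nx=c^{p^n-1}\varphi^nx$ vanishes once $b^{p^n}$ divides $c^{p^n-1}$, which is the case for large $n$. Next, any $x\in N$ is of the form $ay$ with $a\in\m$, and $\varphi^nx=a^{p^n}\varphi^ny$ lies in $cN$ for large $n$.

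(3) By \eqref{pres} and (1), $\RHom_R(\m,N)=0$. Hence $\RHom_R(E,N)=\RHom_R(F,N)$, and we conclude by \eqref{pres} and (2).
\end{proof}

Since $F$ is algebraically closed, $E_W^\varphi=W$ and $(E_W)_\varphi=0$. So, for any $K\in\cD(\F_p)$,
\begin{equation}\label{ff}
\RHom_R(K\otimes E,E_W)=\RHom_{\F_p}(K,W).
\end{equation}

\begin{lemma}\label{Socle}
Constant objects are stable under subobjects, quotients and extensions in $\cT$. For $N\in\cT$, the map $N^\varphi\otimes E\to N$ given by Lemma \ref{Linear}(3) is injective. Its image $N_\cst$ satisfies $(N/N_\cst)^\varphi=0$.
\end{lemma}

\begin{proof}
A nonzero subobject of $E$ is not killed by $\m$, so it contains the class of some $x$ with $|x|>1$, and this class generates $E$. Thus $E$ is simple in $\cT$. Subobjects and quotients of the semisimple object $E_W$ are therefore constant, and extensions of constant objects split by \eqref{ff}. The kernel of $N^\varphi\otimes E\to N$ is constant and has no nonzero invariants, so it vanishes. The last assertion follows from $N_\cst^\varphi=N^\varphi$ and $(N_\cst)_\varphi=0$.
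\end{proof}

\subsection{The structure theorem}

For a real number $r>1$, we let
$$M_r=\m/\{a\in V:|a|<1/r\},\qquad I_r=R\otimes_VM_r=\bigoplus_{n\in\Z}\varphi^nM_r\in\cT.$$

\begin{thm}\label{Structure}
Let $N\in\cT$.
\begin{enumerate}
\item If $N^\varphi=0$, then the sum $\sum_{n\in\Z}V\varphi^nx$ is direct for every $x\in N$.
\item If $N^\varphi=0$ and $N\neq0$, then $N$ contains $I_r$ for some $r>1$.
\item $N$ has an exhaustive, continuous, well-ordered filtration whose graded pieces are of the form $E$ or $I_r$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Call $f\in R$ \emph{primitive} if its image in $k[\varphi^{\pm1}]$ is nonzero. This ring is a domain, so products of primitive elements are primitive. We claim that a primitive $f$ is injective on $N$.

Multiplying on the right by a power of $\varphi$, we may assume that $f=\sum_{n=0}^ea_n\varphi^n$ with $a_0a_e\ne0$. We argue by induction on $e$. If $e=0$, then $f$ is a unit. Otherwise, let $z\in F^\times$ be a root of $\sum a_nT^{p^n}$, and let $\ell$ be a primitive left scalar multiple of $\varphi-z^{p-1}$. We may take $\ell=1-c^{p-1}\varphi$ with $c\in V$, or $\ell=\varphi-c^{p-1}$ with $c\in\m$. In both cases $\ell$ is injective on $N$, by Lemma \ref{Linear}. Euclidean division in $F[\varphi]$ gives $f=g\ell+\rho$ with $\rho\in F$, and evaluation at $z$ gives $\rho=0$. Write $g=bg_0$ with $b\in F^\times$ and $g_0$ primitive. Both $f$ and $g_0\ell$ are primitive, so $|b|=1$. Hence $g$ is primitive, and the claim follows by induction.

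Now suppose that $\sum a_n\varphi^nx=0$, where the $a_n\in V$ are not all zero. Choose $c\in V$ with $|c|=\max_n|a_n|^{1/p^n}$, and write $a_n=b_nc^{p^n}$. Then $\sum b_n\varphi^n$ is primitive and kills $cx$. So $cx=0$, and $a_n\varphi^nx=b_n\varphi^n(cx)=0$ for every $n$.

(2) As $N=\m N$, there is $x\in N$ with $\m x\ne0$. By \eqref{firm}, the annihilator of $x$ is $\{a:|a|<1/r\}$ for some $r>1$. Thus $\m x\cong M_r$, and by (1) this module generates a copy of $I_r$.

(3) By (2) and Lemma \ref{Socle}, every nonzero quotient of $N$ in $\cT$ contains $E$ or some $I_r$. We conclude by transfinite induction.
\end{proof}

In particular, by Lemma \ref{Socle}, \emph{an object which is not constant has a subquotient of the form $I_r$}.

\subsection{Extensions by constant modules}

By a \emph{hole of radius $r>0$} in a nonarchimedean field, we mean a decreasing sequence of closed discs with empty intersection, whose radii tend to $r$. A complete field is spherically complete if and only if it has no holes. Let $B(t)=\{x\in F:|x|\le t\}$ and, for $r\geq1$,
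$$G_r(W)=\varprojlim_{t>r}\;W\otimes F/B(t).$$
The map $F\to G_r(\F_p)$ is surjective if and only if $F$ has no hole of radius $r$.

\begin{lemma}\label{ExtInd}
For $r>1$, we have $\RHom_R(I_r,E_W)=[G_1(W)\to G_r(W)]$, in degrees $0$ and $1$. Moreover, $\Ext^1_R(I_r,E_W)=\coker(W\otimes F\to G_r(W))$.
\end{lemma}

\begin{proof}
Since $R$ is free over $V$, the left hand side is $\RHom_V(M_r,E_W)$. For $s\geq1$, write the ideal $J_s=\{a:|a|<1/s\}$ as an increasing union of ideals $a_nV$. Then
$$\RHom_V(J_s,E_W)=R\varprojlim_n\;W\otimes F/a_n^{-1}\m=G_s(W),$$
as the transition maps are surjective. The first assertion follows, since $M_r=J_1/J_r$. The map $G_1(W)\to G_r(W)$ factors through $W\otimes F/B(t)$ for $1<t<r$, so its image is the image of $W\otimes F$.
\end{proof}

The last point of the next proposition is an analogue of the Hahn--Banach theorem.

\begin{pro}\label{Ext}
Let $N\in\cT$, and let $W\neq0$ be an $\F_p$-vector space.
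\begin{enumerate}
\item $\Ext^j_R(N,E_W)=0$ for $j\geq2$.
\item Assume that $W$ is infinite dimensional, or that $F$ has holes of every radius. If $N^\varphi=0$ and $\Ext^1_R(N,E_W)=0$, then $N=0$.
\item Assume that $F$ is spherically complete. Then $\Ext^1_R(N,E)=0$, and $\Hom_R(N,E)\ne0$ unless $N=0$.
\end{enumerate}
\end{pro}

\begin{proof}
By the lemma of Auslander and Eklof \cite[Lemma 1]{ET} and dimension shifting, if $\Ext^j_R(-,E_W)$ vanishes on the graded pieces of a continuous well-ordered filtration, for some $j\geq1$, then it vanishes on the whole module. Thus (1) and the first assertion of (3) follow from Theorem \ref{Structure}(3), formula \eqref{ff} and Lemma \ref{ExtInd}. For the second assertion of (3), it now suffices to treat $N=E$ and $N=I_r$. The first case is clear, and $\Hom_R(I_r,E)$ contains $B(r)/B(1)\ne0$.

For (2), suppose $N\neq0$. Then $N$ contains some $I_r$, and by (1) the restriction map $\Ext^1_R(N,E_W)\to\Ext^1_R(I_r,E_W)$ is surjective. We show that its target is nonzero. If $F$ has a hole of radius $r$, this follows from Lemma \ref{ExtInd}, as $E$ is a direct summand of $E_W$. If $W$ is infinite dimensional, choose linearly independent $w_n\in W$, and $c_n\in F$ with $|c_n|$ strictly decreasing to $r$. The series $\sum w_n\otimes c_n$ is a finite sum modulo $B(t)$ for each $t>r$, so it defines an element of $G_r(W)$. This element does not come from $W\otimes F$, since an element of $W\otimes F$ involves only a finite dimensional subspace of $W$.
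\end{proof}

\subsection{Extension of the base field}

Let $F'\ne F$ be a complete algebraically closed extension, and denote by $V',R',E',\cT'$ the corresponding objects. The functor $N\mapsto N'=N\otimes_VV'$ from $\cT$ to $\cT'$ is exact and faithful. It sends $E$ and $I_r$ to their analogues over $F'$.

\begin{pro}\label{BC}
Let $N\in\cT$. Then $N^\varphi\to N'^\varphi$ is bijective and $N_\varphi\to N'_\varphi$ is injective. Moreover, the following are equivalent.
\begin{enumerate}
\item $N$ is constant.
\item $N'$ is constant.
\item $N_\varphi\to N'_\varphi$ is surjective.
\end{enumerate}
If $F$ and $F'$ are spherically complete, they are also equivalent to:
\begin{enumerate}[resume]
\item $\Hom_R(N,E)\to\Hom_{R'}(N',E')$ is bijective.
\end{enumerate}
\end{pro}

\begin{proof}
The $V$-module $V'/V$ is torsion-free, so $N'/N=N\otimes_V(V'/V)$ is an exact functor of $N$ that commutes with colimits. The map $1-\varphi$ is bijective on $E'/E$, by the snake lemma. On
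$$I_r'/I_r=\bigoplus_{n\in\Z}\varphi^n(M_r'/M_r),$$
it is injective, with cokernel $M_r'/M_r$. By Theorem \ref{Structure}(3), it is thus injective on $N'/N$ for every $N$. This gives the first two assertions. It also shows that
$$T(N):=\coker(N_\varphi\to N'_\varphi)=(N'/N)_\varphi$$
is an exact functor of $N$. The equivalence of (1) and (2) follows from $(N')_\cst=(N_\cst)'$.

As $F$ is closed in $F'$ and $|F^\times|$ is dense in $\mathbb{R}_{>0}$, for all real numbers $0<s<t$ there is $x\in F'$ with
\begin{equation}\label{dist}
s<\operatorname{dist}(x,F)\leq|x|<t.
\end{equation}
Taking $(s,t)=(1/r,1)$, we get $T(I_r)=M'_r/M_r\ne0$. By exactness, $T$ is nonzero on every non-constant object. It vanishes on constant ones, so (1) is equivalent to (3).

Assume that $F$ and $F'$ are spherically complete. The map in (4) is injective, and its source and target are exact in $N$ by Proposition \ref{Ext}(3). So its cokernel $S(N)$ is exact in $N$. It vanishes on constant objects by \eqref{ff}. By Lemma \ref{ExtInd}, an element $x$ as in \eqref{dist} with $(s,t)=(1,r)$ defines a morphism $I'_r\to E'$ that does not come from $F$. Hence $S(I_r)\neq0$, and we conclude as before.
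\end{proof}

\section{Cohomology with compact support as a Frobenius module}\label{Sec3}

We now take $F=C^\flat$, and we fix $\varpi\in V$ with $\varpi^\sharp=p$, so that $V/\varpi=\cO_C/p$. The fields $C$ and $F$ have holes of the same radii. Indeed, they have the same value group, and after an affine change of variable a hole is a sequence of discs of radii $>|p|$ in the unit disc, which can be read in $V/\varpi=\cO_C/p$.

\subsection{The complex \texorpdfstring{$N(X,\cL)$}{N(X,L)}}

Pullback from the \'etale site of $X$ to its quasi-pro-\'etale site is fully faithful on bounded below complexes \cite[Prop 14.8]{Sch17}, and we omit it from the notation. Let $\cA=\widehat\cO_X^{\flat+}$ be the tilted integral structure sheaf on the quasi-pro-\'etale site. It is a perfect flat $V$-algebra, and $\cA/\varpi$ is the \'etale sheaf $\cO_X^+/p$ (cf. \cite[Lemma 5.10]{Sch13} and \cite[Section 2.1]{PY}). We let
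$$\cE=E\otimes_V\cA.$$
This is a sheaf of $R$-modules on which $\varpi$ is surjective, with $\cE[\varpi]\cong\m\otimes_V\cO_X^+/p$. It is the increasing union of the sheaves $\varphi^n(\cE[\varpi])$, hence it is an \'etale sheaf. Its stalk at a geometric point $\Spa(C',C'^+)\to X$ is $C'^\flat/\m_{C'^\flat}$. Therefore $E\to\cE$ is injective, the sequence
$$0\to\F_p\to\cE\xrightarrow{1-\varphi}\cE\to0$$
is exact, and $1-\varphi$ is bijective on $\cE/E$.

\begin{defi}
We let $N(X,\cL)=R\Gamma_c(X,\cL\otimes\cE)$ and $Q(X,\cL)=R\Gamma_c(X,\cL\otimes\cE/E)$ in $\cD^-(R)$. We denote their cohomology modules by $N^i$ and $Q^i$.
\end{defi}

Since $R\Gamma_c$ commutes with filtered colimits, it commutes with $\m\otimes_V-$ and with inverting $\varpi$. So $N^i$ and $Q^i$ belong to $\cT$. There is a fiber sequence
$$R\Gamma_c(X,\cL)\otimes E\xrightarrow{\ \varepsilon\ }N(X,\cL)\to Q(X,\cL).$$
The map $1-\varphi$ is bijective on each $Q^i$, and we have exact sequences
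\begin{equation}\label{AS}
0\to(N^{i-1})_\varphi\to H^i_c(X,\cL)\to(N^i)^\varphi\to0.
\end{equation}
By Lemma \ref{Linear}(3), $H^i(\varepsilon)$ is the composite $H^i_c(X,\cL)\otimes E\to(N^i)^\varphi\otimes E\to N^i$. Its image is thus $N^i_\cst$.

\begin{pro}\label{PCCS}
If $\gamma^i$ is almost surjective, then $N^i$ is constant. Moreover, the following are equivalent.
\begin{enumerate}
\item $(X,\cL)$ satisfies primitive comparison with compact support.
\item All the $N^i$ are constant.
\item $Q(X,\cL)=0$.
\end{enumerate}
\end{pro}

\begin{proof}
On the fibers of multiplication by $\varpi$, the map $\varepsilon$ induces in degree $i$ the map
$$\m\otimes_V\gamma^i:H^i_c(X,\cL)\otimes E[\varpi]\to H^i_c(X,\cL\otimes\cE[\varpi]).$$
Its target surjects onto $N^i[\varpi]$. If $\gamma^i$ is almost surjective, then $N^i_\cst$ contains $N^i[\varpi]$, hence it contains $\bigcup_n\varphi^n(N^i[\varpi])=N^i$. This proves the first assertion, and $(1)\Rightarrow(2)$. If (2) holds, then $H^i_c(X,\cL)=(N^i)^\varphi$ by \eqref{AS}, so $\varepsilon$ is an isomorphism. Finally, if $\varepsilon$ is an isomorphism, so is each $\m\otimes_V\gamma^i$.
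\end{proof}

\begin{defi}
A \textbf{Frobenius trace} on $X$ is an $R$-linear map $t:H^{2d}_c(X,\cE(d))\to E$ such that $t\circ\varepsilon=\tr_X\otimes\id_E$.
\end{defi}

The complex $N(X,\F_p(d)[2d])$ lies in degrees $\leq0$, so we may view $t$ as a morphism from this complex to $E$. Applying the functor $N(X,-)$ and composing with $\id_W\otimes t$, we get
$$\theta:\RHom_X(\cL,W(d)[2d])\to\RHom_R(N(X,\cL),E_W).$$

\subsection{The projective space}

Let $\PP=\PP^d_C$. By Scholze's primitive comparison theorem \cite[Thm 5.1]{Sch13}, the maps $\gamma^i$ are almost isomorphisms for local systems on smooth proper varieties. So $\PP$ has a unique Frobenius trace $t_\PP$. On $\varpi$-torsion it induces an almost morphism $t_0:R\Gamma(\PP,\cO^+/p(d))[2d]\to\cO_C/p$, which is an almost isomorphism on $H^0$. The next lemma contains all that we use from Mann's formalism.

\begin{lemma}[Mann]\label{MannLemma}
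Let $\cL$ be an overconvergent sheaf on $\PP$. Then $t_0$ induces an almost isomorphism
$$\RHom_\PP(\cL,W\otimes\cO^+/p(d)[2d])\to\RHom_{\cO_C/p}(R\Gamma(\PP,\cL\otimes\cO^+/p),W\otimes\cO_C/p).$$
For every extension $C'$ of $C$, the map $R\Gamma(\PP,\cL\otimes\cO^+/p)\otimes_{\cO_C/p}\cO_{C'}/p\to R\Gamma(\PP_{C'},\cL_{C'}\otimes\cO^+/p)$ is an almost isomorphism.
\end{lemma}

\begin{proof}
Let $f$ be the structure morphism of $\PP$. Complexes of overconvergent \'etale almost $\cO^+/p$-modules form the full subcategory of discrete objects in Mann's category, compatibly with pullback \cite[Prop 3.3.16]{Mann}. The functor $f_!=f_*$ preserves discrete objects \cite[Lemma 3.3.10]{Mann}, so by adjunction it is given by $R\Gamma$ on them. It commutes with base change \cite[Thm 1.2.4]{Mann}. Its right adjoint is $f^!=f^*\otimes f^!(\cO_C/p)\cong f^*(d)[2d]$, by \cite[Thms 1.2.5, 1.2.6 and 1.2.8]{Mann}.

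This proves the lemma with $t_0$ replaced by the counit $t_1$ of the adjunction. Both maps factor through $H^0$, so $t_1=ut_0$ for an endomorphism $u$ of the almost module $\cO_C/p$. By adjunction $t_0$ factors through $t_1$, so $u$ has a right inverse. The endomorphism ring being commutative, $u$ is invertible.
\end{proof}

\begin{pro}\label{Proj}
For $X=\PP$, $t=t_\PP$ and any overconvergent sheaf $\cL$, the map $\theta$ is an isomorphism.
\end{pro}

\begin{proof}
Write $N=N(\PP,\cL)$. Let $\cA_W$ be the derived $\varpi$-adic completion of $W\otimes\cA$, so that $\cA_W\otimes_V^{\mathbb L}E=W\otimes\cE$. Consider
$$A=\RHom_\PP(\cL,\cA_W(d)[2d])=\RHom_\cA(\cL\otimes\cA,\cA_W(d)[2d]),\qquad D=\RHom_V(N,E_W).$$
Applying $-\otimes^{\mathbb L}_VE$, then $R\Gamma$, then $t_\PP$, we get a $V$-linear map $\alpha:A\to D$. Each of these operations is Frobenius-equivariant, so $\alpha$ is a morphism in $\cD(R)$. The functor $\RHom_R(V,-)$ is the fiber of $\varphi-1$, and $\RHom_R(V,D)=\RHom_R(N,E_W)$. So $\theta$ is the composite of the top row in
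$$\begin{tikzcd}
\RHom_\PP(\cL,W(d)[2d])\ar[r,"a"]&\RHom_R(V,A)\ar[r]\ar[d,"b"]&\RHom_R(V,D)\ar[d,"b'"]\\
&\RHom_R(\m,A)\ar[r,"a'"]&\RHom_R(\m,D).
\end{tikzcd}$$
We show that $b'$, $a'$, $a$ and $b$ are isomorphisms. For $b'$, this holds because its target is $\RHom_R(\m\otimes_VN,E_W)$ and $\m\otimes_VN=N$.

The complexes $A$ and $D$ are derived $\varpi$-complete, the second one because $N$ is torsion. We have
$$D/\varpi=\RHom_{V/\varpi}(R\Gamma(\PP,\cL\otimes\cE[\varpi]),E_W[\varpi]),$$
and $\alpha/\varpi$ is, up to almost isomorphism, the first map of Lemma \ref{MannLemma}. The functor $\RHom_V(\m,-)$ inverts almost isomorphisms and preserves derived completeness. By the derived Nakayama lemma, $\RHom_V(\m,\alpha)$ is an isomorphism. Taking fibers of $\varphi-1$, we see that $a'$ is one as well.

By \eqref{pres}, the maps $a$ and $b$ are induced by the morphisms
\begin{equation}\label{twoAS}
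W\to[\cA_W,\varphi-1]\xrightarrow{(\varpi,\varpi^p)}[\cA_W,\varphi-\varpi^{p-1}].
\end{equation}
These two complexes receive maps from $\varpi\cA_W\to\varpi\cA_W$ and $\varpi^2\cA_W\to\varpi^{p+1}\cA_W$ respectively. Both of the latter are isomorphic to $[\cA_W,\varpi^{p-1}\varphi-1]$, which is acyclic by completeness. Passing to the quotients, \eqref{twoAS} becomes the tensor product of $W$ with the diagram of \'etale complexes
$$\F_p\to\big(\cA/\varpi\xrightarrow{\varphi-1}\cA/\varpi\big)\to\big(\cA/\varpi^2\xrightarrow{\varphi-\varpi^{p-1}}\cA/\varpi^{p+1}\big).$$
At a geometric point $\Spa(C',C'^+)$, the same completeness argument identifies the stalk of this diagram with
$$\F_p\to[C'^{\flat+},\varphi-1]\to[C'^{\flat+},\varphi-\varpi^{p-1}].$$
The polynomials $x^p-x$ and $x^p-\varpi^{p-1}x$ are surjective on $C'^{\flat+}$, with kernels $\F_p$ and $\varpi\F_p$. So both maps are quasi-isomorphisms.
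\end{proof}

\subsection{The general case}

\begin{thm}\label{General}
The variety $X$ has a unique Frobenius trace $t_X$, and the associated map
$$\theta:\RHom_X(\cL,W(d)[2d])\to\RHom_R(N(X,\cL),E_W)$$
is an isomorphism for all $\cL$ and $W$. If $C'$ is an extension of $C$ and $V'=\cO_{C'^\flat}$, then the map $N(X,\cL)\otimes_VV'\to N(X_{C'},\cL_{C'})$ is an isomorphism, and $t_{X_{C'}}=t_X\otimes_VV'$.
\end{thm}

\begin{proof}
\emph{Uniqueness.} Suppose that $t$ is a Frobenius trace whose map $\theta$ is an isomorphism for $\cL=\F_p$. Then every $R$-linear map $H^{2d}_c(X,\cE(d))\to E$ is of the form $t\circ u$ with $u\in H^0(X,\F_p)$. If $t\circ u$ is a Frobenius trace, then $\tr_X\circ u=\tr_X$. The trace is nonzero on each connected component, so $u=1$.

\emph{Small varieties.} Call a partially proper variety $U$ \emph{small} if it has an \'etale morphism $g:U\to\PP$. Then $N(U,\cL)=N(\PP,g_!\cL)$. Composing $t_\PP$ with the counit $g_!g^*\to\id$ gives a Frobenius trace $t_U$, and the map $\theta$ for $(U,\cL)$ is identified by adjunction with the map $\theta$ for $(\PP,g_!\cL)$. By Proposition \ref{Proj}, it is an isomorphism when $\cL$ is a sheaf. In particular, $t_U$ does not depend on $g$. The base change map is a morphism of torsion complexes, so it can be tested on the fibers of multiplication by $\varpi$. When $\cL$ is a sheaf, it is thus an isomorphism by Lemma \ref{MannLemma}.

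\emph{Gluing.} The Berkovich space of $X$ has no boundary (\cite[Section 8.3]{Hub}, \cite{Tem}), so each of its points has an affinoid neighborhood. On this neighborhood, choose $d$ functions whose differentials form a basis at the point. They define an \'etale map to $\PP$ on an open neighborhood of the point. Open subsets of the Berkovich space correspond to partially proper open subsets of $X$. Hence $X$ is covered by small open subsets $U_a$, and their finite intersections are again small. Since $H^{2d}_c$ is right exact, the sequence
$$\bigoplus_{a,b}H^{2d}_c(U_a\cap U_b,\cE(d))\to\bigoplus_aH^{2d}_c(U_a,\cE(d))\to H^{2d}_c(X,\cE(d))\to0$$
is exact, as is its analogue for $\F_p(d)$. By uniqueness on the $U_a\cap U_b$, the $t_{U_a}$ glue to a Frobenius trace $t_X$.

\emph{D\'evissage.} For a sheaf $\cL$, consider the \v{C}ech resolution
$$\cdots\to\bigoplus_{a,b}j_{ab!}j_{ab}^*\cL\to\bigoplus_aj_{a!}j_a^*\cL\to\cL\to0,$$
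where $j_a,j_{ab},\dots$ are the inclusions of $U_a,U_a\cap U_b,\dots$ in $X$. The source and the target of $\theta$ turn direct sums into products. So $\theta$ is an isomorphism for each term of the resolution, by the small case. They also send complexes in degrees $\le-n$ to complexes in degrees $\geq n-2d$. By truncation, $\theta$ is an isomorphism for every overconvergent sheaf, and then for every bounded above complex with overconvergent cohomology.

The same argument applies to the base change map, whose source and target commute with direct sums and send degrees $\leq-n$ to degrees $\le2d-n$. Finally, the equality $t_{X_{C'}}=t_X\otimes_VV'$ holds for $\PP$, hence for $X$ by construction.
\end{proof}

\begin{corro}\label{Defect}
The maps $\delta^i_W$ are bijective for all $i$ if and only if $\Hom_R(Q^i,E_W)$ and $\Ext^1_R(Q^i,E_W)$ vanish for all $i$. Moreover, there are exact sequences
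\begin{equation}\label{UCT}
0\to\Ext^1_R(N^{i+1},E_W)\to\Ext^{2d-i}_X(\cL,W(d))\to\Hom_R(N^i,E_W)\to0,
\end{equation}
compatible with extension of $C$, and $\delta^i_W$ is the composite
\begin{equation}\label{factor}
\Ext^{2d-i}_X(\cL,W(d))\twoheadrightarrow\Hom_R(N^i,E_W)\to\Hom((N^i)^\varphi,W)\hookrightarrow\Hom(H^i_c(X,\cL),W).
\end{equation}
\end{corro}

\begin{proof}
Since $\varepsilon$ is natural in $\cL$ and $t_X\circ\varepsilon=\tr_X\otimes\id_E$, the duality morphism is the composite of $\theta$ with
$$\varepsilon^*:\RHom_R(N(X,\cL),E_W)\to\RHom_R(R\Gamma_c(X,\cL)\otimes E,E_W)=\RHom_{\F_p}(R\Gamma_c(X,\cL),W),$$
where the equality is \eqref{ff}. Its fiber is therefore $\RHom_R(Q(X,\cL),E_W)$. By Proposition \ref{Ext}(1), the hyper-Ext spectral sequences of the bounded above complexes $Q(X,\cL)$ and $N(X,\cL)$ have only two nonzero columns. This gives the first assertion and \eqref{UCT}. Then \eqref{factor} follows from the description of $H^i(\varepsilon)$ given after \eqref{AS}.
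\end{proof}

\begin{rk}
By \eqref{AS}, \eqref{UCT} and \eqref{factor}, the map $\delta^i_W$ is bijective as soon as $N^{i-1}$, $N^i$ and $N^{i+1}$ are constant. Thus duality in one degree only requires the almost surjectivity of $\gamma^{i-1}$, $\gamma^i$ and $\gamma^{i+1}$.
\end{rk}

\section{Criteria for Poincar\'e duality}\label{Sec4}

In this section, we combine the two previous ones to prove the theorems of the introduction.

\subsection{One degree at a time}\label{Sec_degree}

\begin{pro}\label{Growth}
Let $C'\ne C$ be an extension. The map $H^{i+1}_c(X,\cL)\to H^{i+1}_c(X_{C'},\cL_{C'})$ is injective. It is bijective if and only if $N^i$ is constant.
\end{pro}

\begin{proof}
Compare the sequences \eqref{AS} over $C$ and over $C'$, using Theorem \ref{General}. By Proposition \ref{BC}, the map on the quotients $(N^{i+1})^\varphi$ is bijective. The map on the subgroups $(N^i)_\varphi$ is injective, and it is surjective exactly when $N^i$ is constant.
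\end{proof}

\begin{pro}\label{KerCoker}
If $C$ is spherically complete, then $H^{2d-i}(X,\cL^\vee(d))=\Hom_R(N^i,E)$, and
$$\ker\delta^i=\Hom_R(N^i/N^i_\cst,E),\qquad\coker\delta^i=\Hom_{\F_p}((N^{i-1})_\varphi,\F_p).$$
In particular, $\delta^i$ is injective if and only if $N^i$ is constant.
\end{pro}

\begin{proof}
By Proposition \ref{Ext}(3), the first term of \eqref{UCT} vanishes for $W=\F_p$. The middle map of \eqref{factor} is the restriction to $N^i_\cst$, and it is surjective by the same proposition. Together with \eqref{AS}, this gives the formulas. The last assertion holds because $\Hom_R(-,E)$ does not vanish on nonzero objects.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Degree}]
Each of the three conditions says that $N^i$ is constant. For (1) this is Proposition \ref{KerCoker}, and for (2) it is Proposition \ref{Growth}. For (3), it follows from the first formula of Proposition \ref{KerCoker} and from condition (4) of Proposition \ref{BC}. By Proposition \ref{PCCS}, $N^i$ is constant when $\gamma^i$ is almost surjective. Finally, if $N^i$ is constant then $(N^i)_\varphi=0$, so $\delta^{i+1}$ is surjective.
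\end{proof}

\subsection{Proof of Theorem \ref{Main}}\label{Sec_main}

We show that each of the six conditions is equivalent to
\begin{equation}\tag{$\star$}\label{star}
\text{all the modules $N^i$ are constant.}
\end{equation}
For (1) and (2), this is Proposition \ref{PCCS}. For (5), it is Proposition \ref{Growth}. Note also that \eqref{star} holds over $C$ if and only if it holds over any given extension, by Theorem \ref{General} and Proposition \ref{BC}.

If \eqref{star} holds, then $Q(X,\cL)=0$, and the same is true over every extension. So (3) and (4) follow from Corollary \ref{Defect}. Then (6) follows from (4) and (5), since the trace is compatible with extension of $C$.

Assume (3), and take $W$ infinite dimensional. By Corollary \ref{Defect}, $\Ext^1_R(Q^i,E_W)=0$ for all $i$. We also know that $(Q^i)^\varphi=0$. So $Q^i=0$ by Proposition \ref{Ext}(2), which gives \eqref{star}.

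For the remaining implications, choose spherically complete extensions $C\subset C'\subsetneq C''$. They exist because a spherical completion of an algebraically closed field is algebraically closed. If (4) holds, then \eqref{star} holds over $C'$ by Proposition \ref{KerCoker}. If (6) holds, then the maps $H^k(X_{C'},(\cL_{C'})^\vee)\to H^k(X_{C''},(\cL_{C''})^\vee)$ are bijective. By Theorem \ref{Degree}, all the $\delta^i$ are injective over $C'$, and again \eqref{star} holds over $C'$. \qed

\subsection{Duality with values in \texorpdfstring{$\F_p$}{Fp} over a single field}\label{Sec_scalar}

We first recall a standard fact.

\begin{lemma}\label{Holes}
A field $C$ as in Theorem \ref{Scalar}(b) has holes of every radius $r>0$.
\end{lemma}

\begin{proof}
It suffices to find subsets $S_n\subset C$ with dense union, such that every disc of radius $>r$ contains a disc of radius $>r$ disjoint from $S_n$. Indeed, we then get a decreasing sequence of discs $D_n$, with radii tending to $r$, such that $D_n\cap S_n=\emptyset$. Its intersection is open and avoids a dense subset, so it is empty.

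If $C$ has a countable dense subset, we take each $S_n$ to be a point. If $C$ is the completed algebraic closure of a complete discretely valued field $K$, let $S_n$ be the set of elements of degree $\le n$ over $K$. Consider a disc of radius $s>r$, centered at $a\in\overline K$. Choose $c\in\overline K$ with $r<|c|<s$, such that $|c|$ has order $>n$ modulo $|K(a)^\times|$. Any $x$ with $|x-a-c|<|c|$ satisfies $|x-a|=|c|$, and hence does not lie in $S_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Scalar}]
We assume that all the $\delta^i$ are bijective, and prove \eqref{star}.

In case (a), this follows from Proposition \ref{KerCoker}.

In case (b), $\Ext^1_R(Q^i,E)=0$ by Corollary \ref{Defect}. So $Q^i=0$, by Lemma \ref{Holes} and Proposition \ref{Ext}(2).

In case (c), $N^i$ is the base change of the corresponding module $N_0^i$ over $C_0$. By \eqref{AS} and \eqref{factor}, every linear form in the image of $\delta^{i+1}$ vanishes on $(N^i)_\varphi$. Thus $(N^i)_\varphi=0$. In particular $(N_0^i)_\varphi\to(N^i)_\varphi$ is surjective, and $N^i$ is constant by Proposition \ref{BC}.

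In case (d), both properties can be checked on connected components, so we may assume that $X$ is connected. By (b) and (c), it suffices to descend $(X,\cL)$ to a complete algebraically closed subfield $C_0$ with a countable dense subset. Any countable subset of $C$ lies in such a field.

Choose a countable covering of $X$ by affinoids $U_n$, each relatively compact in an affinoid open subset $U'_n$. As $X$ is separated, finite intersections of these subsets are affinoid. Their presentations and the gluing maps involve countably many power series, hence countably many elements of $C$. The same is true of the equations which express smoothness, separatedness and relative compactness. So $X$ descends to a smooth partially proper variety over some $C_0$.

On each of these affinoids $\Spa(A)$, analytification identifies constructible sheaves on $\Spec(A)$ with Zariski-constructible sheaves \cite[Prop 3.7]{BH}. The ring $A$ is the filtered union of its models over the fields $C_0$. Hence each constructible sheaf, each morphism between such sheaves, and each equality between such morphisms descends to some $C_0$. The sheaf $\cL$ is given by countably many such data. After enlarging $C_0$, it therefore descends to a sheaf which is locally Zariski-constructible, and in particular overconvergent.
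\end{proof}

\section{Applications}\label{Sec5}

\subsection{Coefficients modulo \texorpdfstring{$p^n$}{powers of p}}\label{Sec_pn}

\begin{proof}[Proof of Corollary \ref{Modpn}]
The complex $\overline\cL=\cL\otimes^{\mathbb L}_\Lambda\F_p$ is bounded above, with overconvergent cohomology sheaves, and $R\Gamma_c(X,\overline\cL)=R\Gamma_c(X,\cL)\otimes_\Lambda^{\mathbb L}\F_p$. Every $\Lambda$-module has a finite filtration whose graded pieces are $\F_p$-vector spaces. For an $\F_p$-vector space $W$, the duality morphism of $\cL$ is identified by adjunction with that of $\overline\cL$. So the first condition of the corollary says that $(X,\overline\cL)$ satisfies Poincar\'e duality.

Let $K$ be the cone of $R\Gamma_c(X,\cL)\to R\Gamma_c(X_{C'},\cL_{C'})$. By Theorem \ref{Main}, duality for $\overline\cL$ is equivalent to $K\otimes^{\mathbb L}_\Lambda\F_p=0$. This is equivalent to $K=0$, since $\Lambda$ is a successive extension of copies of $\F_p$.
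\end{proof}

\subsection{Geometric restrictions}\label{Sec_geo}

\begin{proof}[Proof of Corollary \ref{Geo}]
(1) By duality, $H^{2d}_c(X,\F_p(d))$ is one dimensional. Let $\eta$ be its element of trace $1$. For each classical point $x$, the cycle class of $x$ has trace $1$ (cf. \cite{LRZ}), so $\eta$ comes from a class supported at $x$. Let $f\in\cO^+(X)$. The section $f-f(x)$ of $\cO^+/p$ vanishes near $x$, so $f\eta=f(x)\eta$ in $H^{2d}_c(X,\cO^+/p(d))$. By Theorem \ref{Main}, $\gamma^{2d}$ is almost injective. Hence $|f(x)-f(y)|\le|p|$ for all classical points $x,y$. Applying this to $(f-f(x))/p$ and iterating, we find that $f$ is constant.

(2) Let $j:X\to Y$ be the inclusion, $Z=Y\setminus X$, and $\cL_Z=\coker(j_!\F_p\to\F_p)$. This is an overconvergent sheaf on $Y$. We have $Q(Y,\F_p)=0$ by \cite[Thm 5.1]{Sch13}, so $Q(Y,\cL_Z)=Q(X,\F_p)[1]$. Thus $(X,\F_p)$ satisfies Poincar\'e duality if and only if $(Y,\cL_Z)$ satisfies primitive comparison. The stalks of $\cE/E$ at classical points vanish. So if $Z$ consists of classical points, then $\cL_Z\otimes\cE/E=0$, and duality holds.

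Conversely, assume that $H^0(Z,\F_p)\otimes\cO_C/p\to H^0(Z,\cO^+/p)$ is almost surjective. Let $f$ be an analytic function on a neighborhood of $Z$, with $|f|\leq1$ on $Z$. Then $p^{1/2}f$ is congruent modulo $p$, on $Z$, to a locally constant function $Z\to\cO_C$. As $Z$ is quasi-compact and generalizing, this function extends to a locally constant function on a neighborhood of $Z$. So $f=c+p^{1/2}f_1$ near $Z$, where $c$ is locally constant and $|f_1|\leq1$ on $Z$.

Iterating, we see that for each $z\in Z$ the image of $f$ in the completed residue field of $z$ lies in $C$. After scaling, this applies to every function on an affinoid containing $Z$. The completed residue field of $z$ is therefore $C$, that is, $z$ is classical.

Finally, if $Y$ is a connected curve and $X\neq\emptyset$, choose a classical point $y\in X$. The affine curve $Y\setminus\{y\}$ is an increasing union of affinoid open subsets, and one of them contains the quasi-compact set $Z$.
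\end{proof}

\end{document}
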